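# Weak noise and type-I intermittency: Sharp asymptotics of the Lyapunov exponent in the quadratic family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quadratic map with additive noise of size $\varepsilon$, close to a parameter $c_0$ at which a periodic window opens through a saddle-node bifurcation. Heuristic arguments from the early 1980s suggest that the Lyapunov exponent is then of order $\varepsilon^{2/3}$ and is governed by the variable $(c-c_0)/\varepsilon^{4/3}$. We prove this at every such parameter and we identify the scaling function. It is built from Airy functions and one constant, the mean logarithmic derivative of the horn map. It has exactly one zero, which locates the onset of chaos. For the period three window, and for at least one window of each larger period, this zero lies inside the window. For these windows we obtain noise-induced chaos, with a sharp threshold proportional to $|c-c_0|^{3/4}$.

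## 1. Introduction

### 1.1. Effect of noise at the edge of a periodic window

Intermittency is one of the classical routes to chaos [PM], and its response to noise has been studied since its discovery. The standard model is
$$X_{n+1}=X_n^2+c+\varepsilon\xi_{n+1},\tag{1.1}$$
with independent centered variables $\xi_n$. Up to an affine change of variable, this is the logistic map with additive noise.

The example to keep in mind is $c_0=-7/4$, where a stable and an unstable cycle of period three merge. For $c$ near $c_0$ an orbit crawls through a narrow channel near this cycle, leaves it in a chaotic burst, and is reinjected. We ask for the size and the sign of the Lyapunov exponent $\lambda$. Two remarks put the question in context.

1. Without noise there is no simple answer. The prediction of [PM] is $\lambda\propto\sqrt{c-c_0}$ for $c>c_0$, but parameters with an attracting cycle are dense [GS, Ly]. It is known that chaotic parameters have positive density at $c_0$ [HY].
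2. With noise, Eckmann, Thomas and Wittwer [ETW] and Hirsch, Huberman and Scalapino [HHS] modeled the channel by a diffusion. They found a transit time equal to $\varepsilon^{-2/3}$ times a function of $(c-c_0)/\varepsilon^{4/3}$. If each burst brings a fixed amount of expansion, $1/\lambda$ should scale in the same way.

The last heuristic does not say how much a burst expands. It also omits the contraction that the noise creates inside the channel, which was studied for circle maps, without proofs, in [HKK]. We show that the two effects have the same order, and we compute both.

### 1.2. Inside the window: Noise-induced chaos

For $c$ slightly below $c_0$ the map has an attracting cycle, but enough noise is seen to make $\lambda$ positive. This *noise-induced chaos* has been documented numerically since [MH, CFH]. It is explained by two-state models in [LLBS, BL], and the latter describes such transitions as long recognized but poorly understood. The closest rigorous results that we know are of three kinds.

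- Stochastic stability theorems such as [BeY] start from a map that is already chaotic.
- In [LS, BY], sufficiently large noise is shown to give $\lambda>0$ for circle maps with a large expansion parameter. These results do not apply to the quadratic family and do not locate the transition.
- In [GLMN], changes of sign are certified by computer for some unimodal maps with Gaussian noise, on grids of parameters with noise level at least $1/16$.

To our knowledge, neither the scaling law nor the location of the transition at the edge of a window has been proved for a map with a critical point. Our purpose is to prove both for (1.1).

## 2. Set-up and main results

### 2.1. General set-up and normalization

Let $f_c(x)=x^2+c$. We call $c_0$ a *saddle-node parameter* if $f=f_{c_0}$ has a cycle $z_0,\dots,z_{p-1}$ of minimal period $p\ge3$ and multiplier $1$. Such parameters lie between $-2$ and the Feigenbaum parameter $-1.401\ldots$ We fix one and set $g=f^p$.

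**Assumption 2.1.** The $\xi_n$ are i.i.d. and bounded, with a bounded density, mean $0$ and variance $1$.

Choose $b>|c_0|$ with $b^2+c_0<b$. For $(c,\varepsilon)$ near $(c_0,0)$ the chain (1.1) preserves $\mathcal X=[-b,b]$. It has stationary laws $\nu$ on $\mathcal X$, each with a bounded continuous density $\rho$. We set
$$\lambda(\nu)=\int\log|f'|\,d\nu .$$
Our statements are uniform over all stationary laws, so uniqueness plays no role.

We use the following classical facts [DH, Mi, MS].

- The cycle attracts the critical point. We label it so that $z=z_0$ lies on the boundary of the Fatou component $U$ containing $0$. Then $I=U\cap\mathbb R=(-|z|,|z|)$ satisfies $g(I)\subset I$, and the intervals $f^j(\bar I)$, $0\le j<p$, are disjoint.
- All other cycles are repelling, and the real basin $\mathcal B=\bigcup_n f^{-n}(I)$ has full measure in $\mathcal X$. We call its components *gaps*. Each gap is mapped diffeomorphically onto $I$ at its first entrance time.
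- The numbers $A_j=\frac12g''(z_j)$ are non-zero. The unfolding is transversal and the window lies to the left of $c_0$, that is, $B=\sum_jA_j>0$ (see also [LSS]).

With $S^2=\sum_jA_j^2$, the natural variables are
$$\delta=B(c-c_0),\qquad \kappa=(S^2\varepsilon^2/2)^{1/3}.$$
For $c_0=-7/4$ one finds $B=49$ and $S^2=3\cdot49^2$.

Unless we say otherwise, we use the coordinate $A_0(x-z)$, which we call $x$ again. Then $g(x)=x+x^2+O(x^3)$, the critical point is some $x_*<0$, and $I=(2x_*,0)$. We write $\hat x=2x_*-x$, so that $f(\hat x)=f(x)$.

The attracting Fatou coordinate $\Phi$ is analytic on $\mathcal B$ and satisfies $\Phi\circ f=\Phi+1/p$. The repelling Fatou coordinate $\Theta$ is defined for small $x>0$ and satisfies $\Theta\circ g=\Theta+1$. On its own side of $0$, each has an expansion
$$-1/x+\text{const}\cdot\log|x|+\text{const}+O(x),$$
which may be differentiated. The *horn map* $R=\Phi\circ\Theta^{-1}$ is defined almost everywhere, and $R'$ has period one. Set
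$$\chi=\int_{\mathbb R/\mathbb Z}\log|R'(t)|\,dt .$$
We prove in Section 4.3 that the integral converges absolutely.

### 2.2. Main results: The scaling law

Define
$$m(v)=\sqrt\pi\int_0^\infty t^{-1/2}e^{vt-t^3/12}\,dt=\pi^2\big(\mathrm{Ai}(v)^2+\mathrm{Bi}(v)^2\big),\qquad L(v)=\frac{\chi-m'(v)}{m(v)} .$$

**Theorem 2.2.** *Fix $K>0$. Let $(c,\varepsilon)\to(c_0,0)$ with $\varepsilon>0$ and $c-c_0\le K\varepsilon$. Then, uniformly over stationary laws,*
$$p\,\lambda(\nu)=\kappa\,L(-\delta/\kappa^2)+o\big(\kappa+|\delta|^{1/2}\big).$$

Informally, $\kappa/m$ is the rate of passages through the channel. Each passage loses $m'$ in the channel and gains $\chi$ outside it. The same combinations of Airy functions describe the Schrödinger operator with white noise potential [Ha].

The function $m'$ increases from $0$ to $\infty$, and $m'(0)=2\pi/\sqrt3$. Laplace's method gives
$$|v|^{-1/2}L(v)\to\chi/\pi\quad(v\to-\infty),\qquad v^{-1/2}L(v)\to-2\quad(v\to+\infty).\tag{2.1}$$
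Thus Theorem 2.2 contains three regimes.

**Corollary 2.3.** *In the limit of Theorem 2.2:*

1. *if $c=c_0$, then $p\lambda/\kappa\to(\chi-2\pi/\sqrt3)/m(0)$;*
2. *if $\varepsilon^{4/3}\ll c-c_0\le K\varepsilon$, then $p\lambda/\sqrt\delta\to\chi/\pi$;*
3. *if $c_0-c\gg\varepsilon^{4/3}$, then $p\lambda/\sqrt{|\delta|}\to-2$.*

The second item is the square root law of [PM], now valid for all parameters in the stated range.

### 2.3. The constant χ and the threshold for chaos

**Theorem 2.4.** *Let $\chi_*=3+\log\frac4{3\pi}=2.14\ldots$*

1. *For every saddle-node parameter, $\chi\ge\chi_*$.*
2. *Let $V\supset\bar I$ be an open interval centered at the critical point. Suppose that the orbits of its endpoints never enter $V$, and that $V\cap f^j(\bar I)=\emptyset$ for $0<j<p$. Then $\chi\ge\chi_*+\log(|V|/|I|)$.*
3. *In the original coordinate, let $\alpha<0$ be the negative fixed point of $f$. If the cycle has exactly one point in $(\alpha,-\alpha)$, then $\chi>3.9>2\pi/\sqrt3$.*

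The third item covers the period three window and, for every $p$, the window of period $p$ closest to $-2$.

Since $\chi>0$, the function $L$ has exactly one zero $v_*$, given by $m'(v_*)=\chi$. By (2.1), $L(v)/(1+|v|^{1/2})$ is bounded away from zero outside each neighborhood of $v_*$. Theorem 2.2 therefore yields the following.

**Corollary 2.5.** *Fix $K,\gamma>0$, and let $(c,\varepsilon)$ be close enough to $(c_0,0)$, with $c-c_0\le K\varepsilon$. Then $\lambda<0$ if $\delta\le-(v_*+\gamma)\kappa^2$, and $\lambda>0$ if $\delta\ge-(v_*-\gamma)\kappa^2$.*

*Suppose that $\chi>2\pi/\sqrt3$, so that $v_*>0$, and set*
$$\varepsilon_*(c)=\frac{\sqrt2}{S}\Big(\frac{B(c_0-c)}{v_*}\Big)^{3/4}.$$
*For every $\gamma\in(0,1)$ there is $\varepsilon_0>0$ such that, for all $c\in(c_0-\varepsilon_0,c_0]$,*
$$\lambda<0\ \text{ if }\ 0<\varepsilon<(1-\gamma)\varepsilon_*(c),\qquad \lambda>0\ \text{ if }\ (1+\gamma)\varepsilon_*(c)<\varepsilon<\varepsilon_0 .$$

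**Remark 2.6.** We expect $\chi>2\pi/\sqrt3$ at every saddle-node parameter, but we prove it only through Theorem 2.4. For the remaining windows, Corollary 2.5 gives the threshold without deciding on which side of $c_0$ it lies. We also prove nothing for $c-c_0\gg\varepsilon$.

### 2.4. Plan of the paper and outline of the argument

In Section 3 we split the stationary density into a laminar part and a burst part, and we show that the burst part has the size of the inverse transit time.

In Section 4 we rescale the channel and identify the limit law. We then show that the noise makes the exit phase $\Theta\bmod1$ uniform, which is why $\chi$ is a Lebesgue average. Subtracting a coboundary from $\log|f'|$ gives Theorem 2.2.

In Section 5 we bound $\chi$ from below by viewing it as an entropy.

## 3. The stationary density: Bursts and a priori bounds

Let $H_r=[\hat r,r]$. Fix $r_0>0$ so small that the following hold, with $T=H_{r_0}$:

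- the sets $f^j(T)$, $0\le j<p$, are disjoint;
- $g'(x)>0$ and $|g(x)-x-x^2|\le x^2/10$ for $|x|\le2r_0$;
- $\Theta$ is defined on $(0,2r_0)$.

We extend $\Theta$ to $T\setminus\bar I$ by $\Theta(\hat x)=\Theta(x)$.

No gap has $0$ as its left endpoint, because the iterates of $g$ are increasing near $0$. Since the complement of $\mathcal B$ is invariant, we have:
$$\text{a gap with left endpoint }u\in[0,r_0]\text{ has }u>0\text{ and lies in }(u,g(u)).\tag{3.1}$$

Let $G$ be the composition of $p$ independent random maps of (1.1), and let $QF=\mathbb E[F\circ G]$. Put $\omega=|c-c_0|+\varepsilon$. The $j$-th kick is propagated with the factor $A_0(f^{p-j})'(z_j)=A_j$, with indices modulo $p$. Hence, for $|x|\le2r_0$,
$$G(x)=g(x)+\delta+\varepsilon\zeta+O(\omega|x|+\omega^2),\qquad G'(x)=1+2x+O(x^2+\omega).\tag{3.2}$$
Here $\zeta=\sum_{j=1}^pA_j\xi_j$ is bounded and centered, with variance $S^2$. Also $G(\hat x)=G(x)$.

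We write $H=H_r$, with $r\ll r_0$ to be fixed, and $H^c=\mathcal X\setminus H$. The quantity $\omega$ is always small, depending on $r$. Until $r$ is fixed, only the constants with a subscript $r$ depend on it.

### 3.1. Bursts

Let $\mathcal L$ be the transfer operator of (1.1), acting on densities, and let $\mathcal Ku=\mathcal L(1_{H^c}u)$. Its noiseless version is
$$\mathcal K_0u(x)=\sum u(y)/|f'(y)|,$$
the sum being over the preimages $y$ of $x$ in the closure of $H^c$.

**Lemma 3.1.** *There are $\theta_r<1$ and $C_0$, the latter independent of $r$, such that*
$$\|\mathcal K^n1\|_\infty\le C_r\theta_r^n,\qquad \sum_{n\ge1}\mathcal K^n1_{[r,r+2r^2]}\le C_0r^2\ \text{ on }H .$$
*The same bounds hold for $\mathcal K_0$.*

*Proof.* The value $\mathcal Ku(x)$ is an average of $\mathcal K_0u$ over points at distance $O(\omega)$ from $x$, and $\mathcal K_0$ preserves upper semicontinuity. So strict upper bounds on compact sets, for finite sums of iterates of the two functions in the statement, pass from $\mathcal K_0$ to $\mathcal K$. It is therefore enough to prove that $\|\mathcal K_0^n1\|_\infty\to0$, and that the second bound holds for $\mathcal K_0$.

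Let $\mathcal Y$ be a small compact neighborhood of the closure of $H^c$. It avoids the critical point and $z$. By Mañé's theorem [MS, Ch. III], $|(f^n)'|$ grows exponentially along orbits that stay in $\mathcal Y$.

Consequently each preimage $y$ counted in $\mathcal K_0^n1(x)$ has a neighborhood that stays in $\mathcal Y$ for $n$ steps and is mapped, with bounded distortion, onto an interval of fixed length centered at $x$. These neighborhoods are disjoint. Thus $\mathcal K_0^n1(x)$ is at most $C_r$ times the measure of the set of points that stay in $\mathcal Y$ for $n$ steps. This measure tends to zero, because almost every point enters $I$.

For the second bound, fix $x\in H$. Let $y\in[r,r+2r^2]$ satisfy $f^n(y)=x$, with $f^k(y)$ in the closure of $H^c$ for $k<n$. Let $T_k$ be the component of $f^{-(n-k)}(\operatorname{int}T)$ containing $f^k(y)$.

We claim that $x_*\notin T_k$ for $k<n$. Otherwise $n-k=jp$ for some $j$, and $T_k=\operatorname{int}H_{r'}$, where $r'>0$ is the $j$-th local preimage of $r_0$ under $g$. Then $f^k(y)$ or its mirror image lies in $[r,r')$. This gives $x=g^j(f^k(y))>r$, which is false.

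So $f^n:T_0\to\operatorname{int}T$ is a diffeomorphism. The preimage $J\subset T_0$ of $I$ is a gap with first entrance time $n$, and different pairs $(n,y)$ give different gaps. The Koebe principle for maps with negative Schwarzian derivative [MS, Ch. IV] gives
$$|(f^n)'(y)|^{-1}\le C|J|,\qquad \operatorname{dist}(y,J)\le Cr|J| .$$
Since $J\neq I$, its left endpoint is in $[0,Cr]$, and (3.1) gives $|J|\le Cr^2$. All these gaps thus lie within $Cr^2$ of $r$, so their total length is at most $Cr^2$. ∎

Define the outgoing density $s$, the burst density $h$ and the number $M<\infty$ by
$$s=1_{H^c}\,\mathcal L^p(1_H\rho),\qquad h=\sum_{n\ge1}\mathcal K^ns,\qquad M=r^2\sup s .$$
The function $s$ is supported in $[r,r+2r^2]$. By Lemma 3.1, $h\le C_0M$ on $H$ and $h\le C_rM$ everywhere.

We iterate the equation $\rho=\mathcal L(1_H\rho)+\mathcal K\rho$. Since $\mathcal L^j(1_H\rho)$ vanishes on $T$ for $0<j<p$, we obtain
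$$\rho=\sum_{j=1}^p\mathcal L^j(1_H\rho)+h=\sum_{j=0}^{p-1}\mathcal L^j(1_H\rho)+1_{H^c}(s+h).\tag{3.3}$$
In particular $\rho=\mathcal L^p(1_H\rho)+h$ on $T$. Integrating against $F\in L^1(T)$ gives the balance identity
$$\int_H(QF-F)\,d\nu=\int Fs\,dx-\int_HFh\,dx .\tag{3.4}$$

Fix $x_1\in(x_*,g(x_*))$, and split $H$ into $H^-=[\hat r,x_1]$ and $H^+=(x_1,r]$. Since $G(H)$ misses $H^-$, we have $\rho=h$ on $H^-$.

### 3.2. The outgoing side of the channel

**Lemma 3.2.** *Let $r$ be small enough. Suppose that $x_0\to0$ and $|\delta|+\varepsilon\|\zeta\|_\infty\le x_0^2/3$. Then*
$$M+\sup_{[x_0,r]}x^2\rho\le C\sup_{[x_0/2,x_0]}x^2\rho .$$

*Proof.* Let $x\in[x_0,r+2r^2]$. By (3.2), its preimages in $T$ under $G$ are $y$ and $\hat y$, where
$$x-2x^2<y<x-x^2/4,\qquad \frac{x^2}{y^2G'(y)}=1+O(x^2+x_0^2/x).\tag{3.5}$$
Set $u(t)=\sup_{[x_0/2,\,t\wedge r]}x^2\rho$. Since $\rho\le C_0M$ on $H^-$,
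$$x^2\mathcal L^p(1_H\rho)(x)\le\big(1+C(x^2+x_0^2/x)\big)\,u(x-x^2/4)+CMx^2 .$$
For $x\le r$ the same bound holds for $x^2\rho(x)$, because $h\le C_0M$.

We iterate along $t_0=r$, $t_{n+1}=t_n-t_n^2/4$, until $t_n\le x_0$. There are $O(1/x_0)$ steps, so $\sum t_n^2\le4r$ and $\sum x_0^2/t_n\le C$. Hence $u(r)\le C(u(x_0)+Mr)$.

Taking $x>r$ in the same bound gives $M\le Cu(r)+CMr^2$. For small $r$ the terms in $M$ can be absorbed. ∎

We now fix $r$, small enough for this lemma and for one further use of Lemma 3.1 in Section 4.3. The lemma already settles the case in which the noise is too weak to leave the attractor.

**Proposition 3.3.** *If $\delta\to0^-$ and $|\delta|/\varepsilon\to\infty$, then $p\lambda(\nu)\sim-2|\delta|^{1/2}$.*

*Proof.* We may assume that $\nu$ is ergodic. Let $\eta=|\delta|^{1/2}$. For $|x|\le3\eta$ we have
$$G(x)=x+x^2-\eta^2+o(\eta^2),\qquad G'(x)=1+2x+o(\eta).$$
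Also $G(x)>x$ on $[x_*,-2\eta]$. So, whatever the noise, every $G$-orbit started in $[x_*,\eta/2]$ is eventually confined to a neighborhood of $-\eta$ of size $o(\eta)$. If $\nu$ charges $[x_*,\eta/2]$, the ergodic theorem gives the claim.

Suppose that it does not, and let $u=\sup_{[\eta/2,2\eta]}x^2\rho$. If $x=G(y)$ with $y\in[\eta/2,2\eta]$, then
$$\frac{x^2}{y^2G'(y)}=1-\frac{2\eta^2}{y}+o(\eta)\le1-\frac\eta2 .$$
Therefore $u\le(1-\eta/2)u+CM\eta^2$, that is, $u\le CM\eta$. Lemma 3.2 with $x_0=2\eta$ now forces $M=0$ and $\rho=0$ on $H$. By (3.3), $\rho=0$ everywhere, which is absurd. ∎

### 3.3. A priori bounds in the intermittent regime

From here to the end of Section 4 we assume $|c-c_0|\le K\varepsilon$, and constants may depend on $K$ and $r$. Set
$$\eta=\max(\kappa,|\delta|^{1/2}),\qquad \mu_\varepsilon=\frac\delta{\eta^2},\qquad \sigma_\varepsilon^2=\frac{\kappa^3}{\eta^3},\qquad \mathcal A_\varepsilon=(y^2+\mu_\varepsilon)\partial_y+\sigma_\varepsilon^2\partial_y^2 .$$
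Note that $\varepsilon=O(\eta^{3/2})$ and $\eta=O(\sqrt\varepsilon)$.

Let $F(x)=\Gamma(x/\eta)$, where $|\Gamma^{(j)}(y)|\le C(1+|y|)^{-j}$ for $j=1,2,3$. Then, for $|x|\le r$,
$$QF(x)-F(x)=\eta\,(\mathcal A_\varepsilon\Gamma)(x/\eta)+O(x^2+\eta^{3/2}).\tag{3.6}$$
To see this, put $l=|x|+\eta$. Then
$$G(x)-x=x^2+\delta+\varepsilon\zeta+O(|x|^3+\varepsilon l)=\varepsilon\zeta+O(l^2),$$
and $F^{(j)}=O(l^{-j})$ between $x$ and $G(x)$. The three orders of Taylor's formula give errors $O(x^2+\varepsilon)$, $O(l^2+\varepsilon)$ and $O(l^3+\varepsilon^3/\eta^3)$.

We fix a smooth non-decreasing function $\theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

**Lemma 3.4.** *We have $s+h\le C\eta$, and $\rho(x)\le C\eta/x^2$ on $[C\sqrt\varepsilon,r]$. Moreover*
$$\int_H\frac{x^2}{x^2+t^2}\,d\nu\le\frac{C\eta}t\qquad\text{for }\eta\le t\le1 .\tag{3.7}$$

*Proof.* Let $x_0=K_1\sqrt\varepsilon$, with $K_1$ so large that $x_0/4$ satisfies the hypothesis of Lemma 3.2. For $t\in[x_0/3,x_0]$ we apply (3.4) to $F(x)=\theta(x/\eta)1_{x\le t}$.

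On $H^+$, (3.5) and (3.6) give $QF-F\le C\eta-1_{[t-t^2/4,\,t]}$. The integral over $H^-$ and the right-hand side of (3.4) are $O(Mt)$. Hence
$$\nu[t-t^2/4,t]\le C(\eta+Mt).$$

Now let $x\in[x_0/2,x_0]$. Because of the last kick, $G(y)$ has a density bounded by $C/\varepsilon$. This density vanishes at $x$ unless $y$ or $\hat y$ lies in $[x-2x^2,x]$. That interval is covered by boundedly many of the intervals just considered. So
$$x^2\rho(x)\le C(\eta+M\sqrt\varepsilon).$$
Lemma 3.2 gives $M\le C\eta$ and the bound on $\rho$.

For (3.7) take $F(x)=\arctan(x/t)$. For $|x|$ below a small constant, Taylor's formula and (3.2) give
$$QF-F\ge F'(x)\big(\tfrac12x^2-C\eta^2\big)\ge\frac{t\,x^2}{2(x^2+t^2)}-C\eta .$$
On the rest of $H^+$ the increment $G(x)-x$ is bounded below, so $QF-F\ge t/C$. Finally, $\nu(H^-)$ and the right-hand side of (3.4) are $O(\eta)$. ∎

## 4. Channel analysis: Limit law and exit phase

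Let $\varpi_\varepsilon$ be the image of $p\nu|_H$ under $x\mapsto x/\eta$. By (3.3) its mass is $1-\int h=1-O(\eta)$, and by (3.7) the family is tight. We work along a sequence such that:

- $(\mu_\varepsilon,\sigma_\varepsilon)\to(\mu,\sigma)$, where $\max(|\mu|,\sigma)=1$;
- $\varpi_\varepsilon$ converges weakly to a probability $\varpi$;
- $ps/\eta\to\bar s$ and $ph/\eta\to\bar h$ in the weak-$*$ topology of $L^\infty$.

The duals of the operators $\mathcal K^n$, applied to a continuous function, converge boundedly and almost everywhere. With the exponential bound of Lemma 3.1 this gives $\bar h=\sum_{n\ge1}\mathcal K_0^n\bar s$.

Let $\mathcal A$ be the limit of $\mathcal A_\varepsilon$, and let $\Gamma_0(y)=\log(1+y^2)$. The function $2y-\mathcal A\Gamma_0$ is bounded and continuous. We set
$$\Lambda=\int(2y-\mathcal A\Gamma_0)\,d\varpi .$$

### 4.1. The limit law in the channel

**Lemma 4.1.** *There is a constant $N$ such that $(y^2+\mu)\varpi-\sigma^2\varpi'=N$ in the sense of distributions. Moreover:*

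1. *if $\sigma>0$ and $v=-\mu\sigma^{-4/3}$, then $N=\sigma^{2/3}/m(v)$ and $\Lambda=-Nm'(v)$;*
2. *if $\sigma=0$ and $\mu=1$, then $N=1/\pi$ and $\Lambda=0$;*
3. *if $\sigma=0$ and $\mu=-1$, then $N=0$ and $\Lambda=-2$.*

*Proof.* Take $F(x)=\Gamma(x/\eta)$ with $\Gamma\in C_c^\infty$. In (3.4), the right-hand side and the integral over $H^-$ are $O(\eta^2)$. So (3.6) gives $\int\mathcal A\Gamma\,d\varpi=0$, which is the first claim.

If $\sigma>0$, the homogeneous equation has no non-zero integrable solution. Hence $\varpi$ has the density
$$\varpi(y)=\frac N{\sigma^2}\int_0^\infty\exp\Big(-\frac{t(y+t/2)^2+t^3/12+\mu t}{\sigma^2}\Big)dt .$$
Integrating the Gaussian in $y$ gives $1=N\sigma^{-2/3}m(v)$. Next,
$$\int_{-Y}^Y\mathcal A\Gamma_0\,d\varpi=\big[N\Gamma_0+\sigma^2\Gamma_0'\varpi\big]_{-Y}^Y\to0\qquad(Y\to\infty).$$
So $\Lambda=-2\int_0^\infty y\,(\varpi(-y)-\varpi(y))\,dy$. The Gaussian has mean $-t/2$, and Tonelli's theorem gives $\Lambda=-Nm'(v)$.

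In the second case $\varpi$ is the Cauchy law and $2y-\mathcal A\Gamma_0=0$.

In the third case, positivity of $\varpi$ forces $N=0$, so $\varpi$ is carried by $\{-1,1\}$. We must show that $\varpi\{1\}=0$. Here $\mu_\varepsilon=-1$ eventually, and $\sigma_\varepsilon^2\ge\eta/C$. Write $u=y-1$, and let $\Gamma$ be $\log(u^2+\sigma_\varepsilon^2)$ times a smooth cutoff equal to $1$ for $|u|\le1/2$ and to $0$ for $|u|\ge1$.

For bounded $y$, one step of $G$ changes $y$ by
$$\eta(y^2-1)+\varepsilon\zeta/\eta+O(\sigma_\varepsilon\eta^{3/2}),$$
where $\varepsilon/\eta=O(\sigma_\varepsilon\sqrt\eta)$. Also $\Gamma^{(j)}=O((|u|+\sigma_\varepsilon)^{-j})$. Thus $F(x)=\Gamma(x/\eta)$ satisfies $QF-F=\eta\mathcal A_\varepsilon\Gamma+O(\eta^{3/2})$ on $H^+$. Since $\int|F|\,dx=O(\eta)$, we get as before that $\int\mathcal A_\varepsilon\Gamma\,d\varpi_\varepsilon\to0$.

For $|u|\le1/2$ and $w=u^2/(u^2+\sigma_\varepsilon^2)$ we have
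$$\mathcal A_\varepsilon\Gamma=2+(2u-2)w+4w^2\ge1 .$$
On the set $1/2\le|u|\le1$, which $\varpi$ does not charge, $\mathcal A_\varepsilon\Gamma$ is bounded. Hence $\varpi=\delta_{-1}$ and $\Lambda=-2$. ∎

### 4.2. The exit phase is uniform

The next lemma says that the outgoing flux, minus the part reinjected beyond the channel, is uniform in the phase $\Theta$.

**Lemma 4.2.** *For every $\varphi\in L^1(\mathbb R/\mathbb Z)$,*
$$\int\varphi(\Theta)\,\bar s\,dx-\int_{H\setminus\bar I}\varphi(\Theta)\,\bar h\,dx=N\int_0^1\varphi\,dt .$$

*Proof.* We have $\Theta'\sim x^{-2}$, and the squares of the points of a backward $g$-orbit in $(0,r]$ have sum $O(r)$. So both measures on the left project to bounded densities on the circle. It suffices to take $\varphi(t)=e^{2\pi ikt}$ with $k\in\mathbb Z$.

We shall construct uniformly bounded functions $F$ that converge to $\varphi(\Theta)1_{x>0}$, locally uniformly on $T\setminus\{0\}$. We then multiply (3.4) by $p/\eta$ and pass to the limit. On $H^-$ we have $\rho=h$, and $QF-F\to\varphi(\Theta)1_{x<2x_*}$ almost everywhere. So the lemma follows once we show that
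$$\frac p\eta\int_{H^+}(QF-F)\,d\nu\to N\,1_{k=0}.\tag{4.1}$$

For $k=0$ take $F(x)=\theta(x/\eta)$. By (3.6) and Lemma 4.1, the limit is $\int\mathcal A\theta\,d\varpi=N\int\theta'=N$.

For $k\ne0$ set $a=2\pi^2k^2S^2/5$ and
$$\Theta_\delta(x)=\Theta(x)+\int_x^\infty\frac{\delta\,dy}{y^2(y^2+\delta)},\qquad F(x)=\exp\Big(2\pi ik\,\Theta_\delta(x)-\frac{a\varepsilon^2}{x^5}\Big)$$
for $x>\frac12\varepsilon^{9/20}$. Set $F=0$ otherwise. For $x\in H^+$ with $x<\varepsilon^{9/20}$, both $|F|$ and $|QF|$ are at most $\exp(-\varepsilon^{-1/4}/C)$.

Let $x\in[\varepsilon^{9/20},r]$ and $w=\varepsilon/x^2\le\varepsilon^{1/10}$. From (3.2) and $\Theta\circ g=\Theta+1$ we get
$$\Theta(G(x))=\Theta(x)+1+\frac{\delta+\varepsilon\zeta}{x^2}+O(wx).$$
The integral in $\Theta_\delta$ has derivative $-\delta/(x^2(x^2+\delta))$ and second derivative $O(\varepsilon/x^5)$. Since $G(x)-x=x^2+\delta+\varepsilon\zeta+O(x^3)$, we obtain
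$$\Theta_\delta(G(x))=\Theta_\delta(x)+1+\frac{\varepsilon\zeta}{x^2+\delta}+O(wx).$$
We also have
$$a\varepsilon^2\big(x^{-5}-G(x)^{-5}\big)=5aw^2+O(w^3+wx),\qquad \mathbb E\exp\Big(\frac{2\pi ik\varepsilon\zeta}{x^2+\delta}\Big)=1-5aw^2+O(w^3).$$
The terms in $w^2$ cancel, so $|QF-F|\le C|F|(w^3+wx)$. By Lemma 3.4,
$$\int_{\varepsilon^{9/20}}^r|QF-F|\,d\nu\le C\eta\int_0^\infty e^{-a\varepsilon^2/x^5}\Big(\frac{\varepsilon^3}{x^8}+\frac\varepsilon{x^3}\Big)dx=O(\eta\,\varepsilon^{1/5}).$$
This proves (4.1). ∎

### 4.3. Proof of Theorem 2.2

Let $D=\log|\Phi'|$ on $I$ and $D=\log|\Theta'|$ on $T\setminus\bar I$. Then $\log|g'|=D-D\circ g$ on $H$. The only singularities of $D$ are logarithmic, at $2x_*$, $x_*$ and $0$. By the expansions of the Fatou coordinates, $D+\log x^2$ is Lipschitz on $[x_1,r_0]$. Define
$$W=\log(x^2+\eta^2)-(D+\log x^2),\qquad \Psi=\mathbb E\log|G'|-(QW-W).$$
The second form of (3.3), together with (3.4), gives
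$$\lambda=\int_H\Psi\,d\nu+\Big[\int Ws\,dx-\int_HWh\,dx+\int_{H^c}\log|f'|\,(s+h)\,dx\Big].\tag{4.2}$$

*The laminar term.* By (3.2) and (3.6), for $|x|\le r$,
$$\Psi(x)=\eta\,(2y-\mathcal A_\varepsilon\Gamma_0)\big|_{y=x/\eta}+O(x^2+\eta^{3/2}).$$
For small fixed $t$, (3.7) gives $\int_{|x|\le t}x^2\,d\nu\le C\eta t$.

Away from $0$ we have $W\to-D$, and so $\Psi\to\log|g'|+D\circ g-D=0$. This convergence is uniform on $H^+\setminus(-t,t)$, which has mass $O(\eta/t)$. It also holds in $L^1(H^-)$, where the singularities are logarithmic and $\rho\le C\eta$. Letting $\varepsilon\to0$ and then $t\to0$, we find
$$\frac p\eta\int_H\Psi\,d\nu\to\Lambda .$$

*The burst term.* For $x\in(r,r+2r^2]$, let $n(x)$ be the first entrance time of the $f$-orbit in $H$. Put $\tau(x)=f^{n(x)}(x)$ and
$$\beta(x)=\log|(f^{n(x)})'(x)|+D(\tau(x))-D(x).$$
By Lemma 3.1, $n$ has exponential tails and $\tau$ maps bounded densities to bounded densities. Hence $\beta$ is integrable.

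We have $W\to-D$ in $L^1(T)$ and $\bar h=\sum_{n\ge1}\mathcal K_0^n\bar s$. So $p/\eta$ times the bracket in (4.2) converges to $\int\beta\,\bar s\,dx$.

Let $e=\log|R'|$. Almost everywhere, $\log|\Phi'|$ equals $D$ on $I$ and $D+e\circ\Theta$ on $T\setminus\bar I$. Since $\Phi'=(\Phi'\circ f)f'$,
$$\beta(x)=e(\Theta(x))-1_{\tau(x)\notin I}\;e(\Theta(\tau(x))).\tag{4.3}$$

We check that $e\in L^1(\mathbb R/\mathbb Z)$. Identify $(r,g(r)]$ with the circle by means of $\Theta$. Then $\tau$, restricted to $\{\tau\notin I\}$, induces a partially defined map $\tilde\tau$ of the circle.

Lebesgue measure on the circle has density at most $2/r^2$ on $(r,g(r)]$. Its image under $\tau$ has density at most $2C_0$, by Lemma 3.1. The projection of this image from $H\setminus\bar I$ to the circle has density at most $Cr$, with $C$ independent of $r$. We choose $r$ so that this is at most $1/2$.

Almost every orbit reaches $I$, so (4.3) gives $e=\sum_{j\ge0}\beta\circ\tilde\tau^j$, each term being taken where it is defined. Hence $\|e\|_1\le2\|\beta\|_1<\infty$.

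The restriction of $\bar h$ to $H$ is the image of $\bar s$ under $\tau$. So (4.3) and Lemma 4.2 with $\varphi=e$ give $\int\beta\,\bar s\,dx=N\chi$.

*Conclusion.* We have shown that $p\lambda/\eta\to\Lambda+N\chi$. By Lemma 4.1 and (2.1), this is also the limit of $\kappa L(-\delta/\kappa^2)/\eta$ in each of the three cases.

Any sequence as in Theorem 2.2 has a subsequence along which $(c-c_0)/\varepsilon$ either is bounded or tends to $-\infty$. We have just treated the first case. In the second, $-\delta/\kappa^2\to+\infty$, and we apply Proposition 3.3 and (2.1). ∎

## 5. Horn map analysis: Lower bounds on χ

Call a real analytic function $\psi$ on an interval a *Pick function* if $\psi$ or $-\psi$ extends holomorphically to the upper half-plane with non-negative imaginary part. This class is closed under compositions and pointwise limits. Its members satisfy [Do]
$$|\psi'(x)|=a+\int\frac{d\omega(t)}{(x-t)^2},\tag{5.1}$$
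where $a\ge0$ and $\omega$ is a positive measure carried by the complement of the interval.

Real inverse branches of $f^n$ are Pick functions, being compositions of square roots. The use of this property in unimodal dynamics goes back to Epstein [Ep]. The function $\Theta$ is also Pick on $(0,r_0)$, since up to additive constants it is the limit of $-1/g^{-j}$.

Fix a small $u_0>0$ outside $\mathcal B$, and consider the gaps $J\subset(u_0,g(u_0))$. The lengths $l_J=|\Theta(J)|$ add up to one.

**Proposition 5.1.** *We have $\chi\ge\chi_*+\sum_Jl_J\log(1/l_J)$.*

**Proposition 5.2.** *If $V$ is as in Theorem 2.4(2), then $l_J\le|I|/|V|$ for every $J$.*

*Proof of Theorem 2.4.* The two propositions give the first two items.

For the third, we use the original coordinate and take $V=(\alpha,-\alpha)$. The intervals $f^j(\bar I)$ do not contain $\pm\alpha$, so $V$ is admissible. Since the multiplier is one,
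$$1=\prod_j|2z_j|\ge2|z|\,(2|\alpha|)^{p-1}.$$
Hence $|V|/|I|\ge(2|\alpha|)^p$, where $2|\alpha|=\sqrt{1-4c_0}-1$.

For $p=3$ we have $c_0=-7/4$ and $3\log(2\sqrt2-1)>1.8$. For $p\ge4$ we have $c_0<-1.4$ and $4\log(\sqrt{6.6}-1)>1.8$. Thus $\chi>\chi_*+1.8>3.9$. ∎

*Proof of Proposition 5.1.* The map $g:U\to U$ is proper of degree two. It is therefore conformally conjugate to the parabolic Blaschke product $(3w^2+1)/(3+w^2)$, and the conjugacy preserves Fatou coordinates up to a constant [DH, LY]. We use the equivalent model
$$g_0(w)=w+1+\frac1{4w}\qquad\text{on }\mathbb C\setminus(-\infty,0].$$
The conjugacy $\vartheta:\mathbb C\setminus(-\infty,0]\to U$ is unique, so it commutes with complex conjugation. Hence $\vartheta:(0,\infty)\to I$ is a Pick function.

The Fatou coordinate $\Phi_0$ of $g_0$ satisfies $\Phi_0'(w)=\prod_{n\ge0}g_0'(g_0^n(w))$. For $w>0$ and $n\ge1$ we have $g_0^n(w)\ge n+1$. Wallis' product then gives
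$$|\Phi_0'(w)|\ge\Big|1-\frac1{4w^2}\Big|\prod_{j\ge2}\Big(1-\frac1{4j^2}\Big)=\frac8{3\pi}\Big|1-\frac1{4w^2}\Big| .\tag{5.2}$$

Fix $J$, with first entrance time $n$, and let
$$\psi=\Theta\circ f^{-n}\circ\vartheta:(0,\infty)\to\Theta(J).$$
This is a bounded Pick function, and $R\circ\psi=\Phi_0+\text{const}$. By (5.1), the probability density $q=|\psi'|/l_J$ is a mixture of the densities $q_k(w)=k/(w+k)^2$, $k>0$. A change of variable gives
$$\frac1{l_J}\int_{\Theta(J)}\log|R'|\,dt=\log\frac1{l_J}+\int_0^\infty q\log\frac{|\Phi_0'|}{q}\,dw .$$

The last integrand is concave in $q$. Its negative part is bounded by a fixed integrable function, by (5.2) and $q\le1/(4w)$. It is therefore enough to bound the integral from below for $q=q_k$.

Integration by parts gives
$$\int_0^\infty q_k\log|w+a|\,dw=\frac{k\log k-a\log|a|}{k-a}\qquad(a\in\mathbb R),$$
extended by continuity at $a=0$ and $a=k$. With $t=2k$ it follows that
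$$-\int q_k\log q_k\,dw=2+\log\frac t2,\qquad \int q_k\log\Big|1-\frac1{4w^2}\Big|\,dw=\frac{2\log t}{t^2-1}.$$
By (5.2), the integral is at least
$$2+\log\frac4{3\pi}+\frac{t^2+1}{t^2-1}\log t\ \ge\ \chi_*,$$
because $x\coth x\ge1$. Summing over $J$ completes the proof. ∎

*Proof of Proposition 5.2.* Let $n$ be the first entrance time of $J$. Let $V_k$ be the component of $f^{-(n-k)}(V)$ containing $f^k(J)$.

Suppose that $x_*\in V_k$ for some $k<n$, and take the largest such $k$. Then $f^{n-k-1}$ is monotone on $V_{k+1}$. It maps $f^{k+1}(J)$ onto $I$. It also maps $f(x_*)$ into $I$, since the critical orbit meets $V$ only in $I$. So $f(x_*)\in f^{k+1}(J)$, and hence $f^k(J)\subset I$. This contradicts the choice of $n$. Thus $f^n:V_0\to V$ is a diffeomorphism.

Next, $0\notin V_0$. Otherwise $f^n(0)=0$, and the points just left of $0$ would be mapped into $I=f^n(J)$, contradicting injectivity. Nor is $0$ an endpoint of $V_0$, since its orbit returns to $V$. So the left endpoint $u$ of $V_0$ is positive.

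The orbit of $f^n(u)\in\partial V$ avoids $V$, so $g(u)\notin V_0$. Hence $V_0\subset(u,g(u))$ and $|\Theta(V_0)|\le1$.

The function $\psi=\Theta\circ f^{-n}$ is Pick on $V$, so $|\psi'|$ is convex by (5.1). Since $I$ and $V$ are concentric,
$$\frac{l_J}{|I|}\le\frac{|\psi(V)|}{|V|}\le\frac1{|V|}.\qquad∎$$
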